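\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ed}{\text{\,--\,}}
\newcommand{\ph}{\varphi}

\title{Simple transitive $2$-representations of Soergel bimodules in types $H_3$ and $H_4$}
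\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the simple transitive $2$-representations of Soergel bimodules over $\C$ in the two irreducible finite Coxeter types for which the problem was open. Type $H_3$ has $7$, all of them cell $2$-representations. Type $H_4$ has $22$, of which $7$ are not cell $2$-representations. Along the way we determine the Morita class of the fusion categories attached to the middle cell of $H_4$.
\end{abstract}

\maketitle

\section{Introduction}

Simple transitive $2$-representations were introduced by Mazorchuk and Miemietz \cite{MM5} as the counterpart of simple modules for finitary $2$-categories. The basic examples are the cell $2$-representations of \cite{MM1}. For Soergel bimodules there are no others in type $A$ \cite{MM5}, and Zimmermann \cite{Zi} proved the same in type $B_2$. Further examples appear in larger dihedral types, which were treated in \cite{KMMZ,MT}.

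The strongest result so far is due to Mackaay, Mazorchuk, Miemietz, Tubbenhauer and Zhang \cite{MMMTZ}. They reduce the problem, one two-sided cell at a time, to the classification of module categories over Lusztig's asymptotic fusion categories. This solves it in all irreducible finite types except $H_3$ and $H_4$; see also the survey \cite{Mi}. Several small cells in these two types are analysed in \cite{RT}. Elias, Rogel and Tubbenhauer \cite{ERT} announce a description of all but three of the small cells, together with the categorical dimensions and fusion subcategories for the \emph{middle cell} of $H_4$, which has $9144$ elements. The module categories for the middle cell remained unknown. We settle all the open cases.

\medskip
{\bf Theorem A.} {\it Up to equivalence, the simple transitive $2$-representations of Soergel bimodules over the complex coinvariant algebra are as follows.
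\begin{enumerate}
\item[(a)] In type $H_3$ there are exactly $7$, one cell $2$-representation for each two-sided cell.
\item[(b)] In type $H_4$ there are exactly $22$. Each of the twelve two-sided cells other than the middle one is the apex of exactly one, a cell $2$-representation. The middle cell is the apex of exactly ten, and three of these are cell $2$-representations.
\end{enumerate}}
\medskip

The ten $2$-representations are described in Section~\ref{smain}. They are found by means of the following result.

\medskip
{\bf Theorem B.} {\it The fusion categories of the middle cell of $H_4$ are Morita equivalent to $\cF\rtimes\Z/2$. Here $\cF$ is a fusion category whose Grothendieck ring is the Hecke ring of $S_4$, with its standard basis and the relation $T_s^2=1+T_s$, and $\Z/2$ acts by the diagram automorphism. The category $\cF$ has exactly eleven indecomposable module categories.}
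\medskip

The proof has two parts. In the first we compute the $W$-graph of the middle cell, with weights in the asymptotic ring, from Stembridge's rules \cite{St}, and extract $\cF$ from it. In the second we list the possible Grothendieck groups of $\cF$-module categories and decide how many module categories realize each. Four of the eleven are not induced from a parabolic subcategory and do not come from a left cell. We construct these by explicit matrices.

Tensor categories with the above fusion rules, for all Coxeter systems with $m_{st}\in\{2,3,\infty\}$, were recently constructed and studied by He and Liu \cite{HL1,HL2}. Our Lemmas~\ref{graph} and~\ref{pres} are close to their work, and we claim no novelty for the existence of $\cF$. To our knowledge, its appearance in type $H_4$ and the list of its module categories are new. The rank two parabolic subcategory of $\cF$ is related to the subfactors of index $3+\sqrt5$, whose module categories were studied by Grossman \cite{Gr}. We also use the counting method of Grossman and Snyder \cite{GS} and the description of module categories by functions on closed walks from \cite{GMPPS}. We do not treat reducible Coxeter groups, nor the comparison with Fourier matrices discussed in \cite{RT}.

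Section~\ref{sprel} contains preliminaries. In Section~\ref{scell} we find $\cF$. Section~\ref{srough} gives the combinatorial restrictions on its module categories, and Section~\ref{scons} constructs them. Section~\ref{smain} completes the case of the middle cell, and Section~\ref{ssmall} deals with the other cells.

\section{Preliminaries}\label{sprel}

\subsection{Notation}
We work over $\C$ and put $\ph=(1+\sqrt5)/2$, $\delta=\ph^{-1}$ and $r=\sqrt\delta$. Our reference for fusion categories is \cite{EGNO}. A \emph{module} over a fusion category means an indecomposable semisimple module category. We write $UV$ and $U+V$ for tensor products and direct sums, $\langle U,V\rangle=\dim\operatorname{Hom}(U,V)$, and $d(U)$ for the Frobenius--Perron dimension. A simple object of dimension less than $2$ has dimension $2\cos(\pi/h)$, and its fusion graph is a Dynkin diagram with Coxeter number $h$.

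A \emph{Fibonacci object} is a simple object $s$ with $s^2=1+s$. It generates the Fibonacci category $\Fib$ or its Galois conjugate. This category has only one module and trivial Brauer--Picard group, and its identity functor has no non-trivial tensor automorphism.

\subsection{Reduction to fusion categories}
Let $W$ be a finite Coxeter group, with indecomposable Soergel bimodules $\theta_w$. For the terminology of $2$-representations we refer to \cite{Zi,MMMTZ}. A two-sided cell $\cJ$ has an asymptotic ring $J$ with basis $t_w$, $w\in\cJ$, which is categorified by an indecomposable multifusion category $\cA_\cJ$, see \cite[Chapter 18]{Lu} and \cite{EW}. A left cell $\cL\subset\cJ$ gives a fusion category $\cA_\cL\subset\cA_\cJ$ whose simple objects are indexed by $\cL\cap\cL^{-1}$.

\begin{theorem}[\cite{MMMTZ}]\label{red}
The $2$-category of simple transitive $2$-representations with apex $\cJ$ is biequivalent to the $2$-category of $\cA_\cL$-modules. The endomorphism category of the cell $2$-representation $\mathbf C_\cL$ is $\cA_\cL^{\mathrm{op}}$. Here $w\in\cL\cap\cL^{-1}$ gives an endomorphism sending $\theta_d$ to $\theta_w$, where $d\in\cL$ is the Duflo involution.
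\end{theorem}

By \cite{MMMTZ} the graded classification is the same, so Theorem A also holds in the graded setting.

\subsection{Cells in types $H_3$ and $H_4$}
We number the simple reflections $1,2,3,4$ so that $m_{12}=5$ and $m_{23}=m_{34}=3$. The following facts are taken from \cite{AL,Al1,Al2} and the character tables in \cite{GP}; see also \cite{MMMTZ,RT}.
\begin{enumerate}
\item[(F1)] The middle cell of $H_4$ consists of $24$ left cells. The size of $\cL\cap\cL^{-1}$ is $14$ for eight of them, $18$ for ten and $24$ for six.
\item[(F2)] Each of these left cell modules contains the $24$-dimensional special representation once. On proper parabolic subgroups its character vanishes except at the identity and at rotations $\rho$ of order $5$. The values at $\rho$ and $\rho^2$ add up to $-2$.
\item[(F3)] Type $H_3$ has $7$ two-sided cells and type $H_4$ has $13$. Outside the middle cell of $H_4$, the Grothendieck ring of $\cA_\cL$ is $\Z$, or has basis $1,t$ with $t^2=1+t$ or $t^2=1$. The case $t^2=1$ occurs for the cell with $\mathbf a$-value $3$ in $H_3$ and the cells with $\mathbf a$-values $3$ and $18$ in $H_4$.
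\item[(F4)] A left cell with $t^2=1$ affords $E\oplus E'$, where $E\not\cong E'$ are irreducible, both of dimension $4$ in type $H_3$ and both of dimension $16$ in type $H_4$. The restriction of each to $H_3$ has exactly one $4$-dimensional constituent. The two $4$-dimensional representations of $H_3$ form the family with $\mathbf a$-value $3$.
\end{enumerate}

\subsection{Coloured graphs}
Let $\sH$ be the $\C$-algebra generated by $a,b,c$ with the relations
\[
s^2=1+s\quad(s=a,b,c),\qquad ac=ca,\qquad aba=bab,\qquad cbc=bcb .
\]
This is the Hecke algebra of $S_4$ with parameter $\ph^2$. It has the standard basis $T_w$. It is semisimple, with simple modules of dimensions $1,1,3,3,2$.

Let $a,b,c$ act on an $\sH$-module by symmetric non-negative integer matrices, with no non-trivial common block decomposition. Each $s$ is then a direct sum of blocks $sx=y$, $sy=x+y$. We draw such a block as an edge of colour $s$ with lower end $x$ and upper end $y$. The Perron--Frobenius vector has the form $\ph^{h(v)}$, where the \emph{height} $h$ has minimum $0$ and increases by $1$ along each edge.

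The two one-dimensional modules occur once each, since they are Galois conjugate and one of them gives the Perron--Frobenius vector. The two three-dimensional modules are also Galois conjugate, so they have a common multiplicity $i$. Let $j$ be the multiplicity of the two-dimensional module. We call $(i,j)$ the \emph{type}. The graph has $2+6i+2j$ vertices.

\begin{lemma}\label{graph}
\begin{enumerate}
\item[(a)] There are $1+i$ components with colours $a,b$. Up to a shift of heights, each is a \emph{digon} with heights $(0,1)$, a \emph{crown} with heights $(0,1,0,1)$, or a \emph{hexagon} with heights $(0,1,2,3,2,1)$. The number of crowns plus twice the number of digons is $2-j$. The same holds for the colours $b,c$.
\item[(b)] The components with colours $a,c$ are $1+j-i$ digons and $2i$ \emph{squares} with heights $(0,1,2,1)$.
\item[(c)] If $j=2$, then $i\in\{0,1,3\}$. In type $(3,2)$ the vertices are the $T_wx$, $w\in S_4$, where $h(x)=0$.
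\end{enumerate}
\end{lemma}

\begin{proof}
A two-coloured component is a cycle with $2l$ vertices. For the colours $a,b$ it affords the two one-dimensional modules of $\langle a,b\rangle$ and $l-1$ copies of the two-dimensional one. Thus $\tr(ab)=3-(l-1)$. Similarly $\tr(ac)=3-2(l-1)$ for the colours $a,c$. For $l\ge2$ these traces count the local maxima of $h$, which gives the shapes.

The number of components is the multiplicity of the character with both generators equal to $\ph$. This is $1+i$ for $a,b$ and $1+i+j$ for $a,c$. Counting vertices proves (a) and (b).

If $j=2$, the three edge involutions define a transitive action of $S_4$, so $6+6i$ divides $24$. For $i=3$ the action is free and there are no digons. We show $T_wx=wx$ by induction on the length of $w$. If the length is at least $2$, let $s,t$ be the first two letters of a reduced word for $w$, and let $w'$ be minimal in $\langle s,t\rangle w$. By induction $w'x$ is the lowest vertex of its hexagon or square, and the claim for $w$ follows.
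\end{proof}

\section{The middle cell}\label{scell}

\subsection{The $W$-graph}
Let $\cJ$ be the middle cell. For left cells $u,v\subset\cJ$, let $D(u)$ be the descent set and $t_u$ the idempotent of the Duflo involution, and put $J_{uv}=t_uJt_v$. Lusztig's homomorphism \cite[Chapter 18]{Lu} has the form
\[
C_s\longmapsto (\mathbf v+\mathbf v^{-1})\sum_{s\in D(u)}t_u+\sum_{s\in D(u)\setminus D(v)}m(u,v),\qquad m(u,v)\in J_{uv}.
\]
The coefficient of $t_z$ in $m(u,v)t_y$ is the Kazhdan--Lusztig coefficient $\mu(z,y)\geq0$. The homomorphism is onto over $\C(\mathbf v)$, so the $t_u$ and $m(u,v)$ generate $J\otimes\C$.

We call a non-zero $m(u,v)$ an \emph{edge} if $D(u)$ and $D(v)$ are incomparable, and an \emph{arc} if $D(u)\supsetneq D(v)$. The rules for Kazhdan--Lusztig $W$-graphs \cite{St}, applied to the left cells, give the following.
\begin{enumerate}
\item[(W1)] For an edge, $m(v,u)=m(u,v)^*$, and no element of $D(u)\setminus D(v)$ commutes with an element of $D(v)\setminus D(u)$.
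\item[(W2)] Consider the edges between vertices containing $s$ but not $t$ and vertices containing $t$ but not $s$. If $m_{st}=3$, they form a perfect matching with weights of dimension $1$. If $m_{st}=5$, each component is a path on four vertices with weights of dimension $1$, or a single edge of dimension $\ph$.
\item[(W3)] Let $s,t\in D(u)\setminus D(v)$ and $2\le l\le m_{st}$. Sum the products $m(u,u_{l-1})\cdots m(u_1,v)$ over all sequences in which $u_1,u_2,\dots$ alternately contain only $s$ and only $t$. The result is symmetric in $s$ and $t$. We denote this relation by $[st]_l(v\to u)$.
\end{enumerate}
The second half of (W2) holds because the strings for $m_{st}=5$ have four elements, so that the matrix of dimensions has norm $\ph$ on each component.

By (F2), the number of left cells with $D(u)\supset I$ is the dimension of the $W_I$-invariants in the special representation. This is $24/|W_I|$ if $\{1,2\}\not\subset I$, and it is $2,1,0$ for $I=12,124,123$. Inclusion--exclusion gives the number of left cells with each descent set:
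\[
\begin{array}{c|cccccccccccc}
D&1&2&3&12&13&14&23&24&34&124&134&234\\\hline
&1&2&1&1&4&3&3&4&1&1&2&1
\end{array}
\]
We name the vertices by their descent sets. The table and the rules are invariant under complementing the descent sets and reversing all arcs and products. Hence every consequence has a \emph{dual} consequence.

\subsection{The edges}
An element of dimension $1$ in $J_{uv}$ is invertible, so it can be used to identify $u$ with $v$.

\begin{lemma}
After such identifications there are three classes $A,B,C$, and the edges are
\begin{align*}
A:&\quad 1\ed2_A\ed13_A\ed23_A,\quad 234\ed134_A\ed24_A\ed14_A,\\
B:&\quad 2_B\ed13_B\ed23_B\ed13_{B'}\ed124,\quad 134_B\ed24_B\ed14_B\ed24_{B'}\ed3,\\
C:&\quad 12\ed13_C\overset{\tau}{\ed}23_C,\quad 34\ed24_C\overset{\tau}{\ed}14_C,
\end{align*}
together with $13_i\ed14_i$ and $23_i\ed24_i$ for $i=A,B,C$. Unlabelled edges have weight $1$, and $\tau^2=1+\tau$. The rings $J_{AA},J_{BB},J_{CC}$ have ranks $14,18,24$.
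\end{lemma}

\begin{proof}
Consider first the matchings for $\{2,3\}$ and $\{3,4\}$. By (W1), each $14$ is matched with a $13$. The remaining $13$ and the vertex $3$ are matched with vertices $24$ or $124$, and $3$ is not joined to $124$. With the dual statements we obtain the edges $124\ed13_{B'}$ and $3\ed24_{B'}$, three chains $14_i\ed13_i\ed *$ ending in $2_A,2_B,12$, and three chains $23_i\ed24_i\ed *$ ending in $134_A,134_B,34$. Identify along these edges. Then $[13]_2(24_j\to13_i)$ reads
\begin{equation}\label{transport}
m(14_i,24_j)=m(13_i,23_j)\qquad(i,j\in\{A,B,C\}).
\end{equation}

Edges for $\{1,2\}$ preserve whether $4$ is a descent, and the vertex $1$ can only be joined to a vertex $2$. So, after naming $2_A$ and $2_B$ suitably, the components without $4$ are $1\ed2_A\ed13_A\ed23$, a path $2_B\ed13_B\ed23\ed13$, and one edge of dimension $\ph$. The components with $4$ are dual.

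In the latter, each of $24_A,24_B,24_C$ has a neighbour $14$. By \eqref{transport}, each $23$ then has a neighbour among $13_A,13_B,13_C$. Hence the edge of dimension $\ph$ contains $13_C$. Dually the other such edge contains $24_C$, so these edges are $13_C\ed23_C$ and $14_C\ed24_C$.

If $13_A$ were joined to $23_B$, the edges of dimension $1$ would connect two disjoint sets of nine vertices each. This contradicts (F1). So the edges are as stated, and the cycles are consistent by \eqref{transport}. An element of dimension $\ph$ has fusion graph $A_4$, so it is an invertible element times a Fibonacci element $\tau$. The classes have $8,10,6$ vertices, and (F1) gives the ranks.
\end{proof}

\subsection{The arcs}
Put
\[
k=m(234,23_A),\qquad p=m(124,12),\qquad q=m(134_A,14_B),\qquad e=m(234,34),
\]
and let $p'=m(34,3)$, $q'=m(23_B,2_A)$ and $e'=m(12,1)$ be the dual arcs. Thus $k\in J_{AA}$, $p\in J_{BC}$, $q\in J_{AB}$ and $e\in J_{AC}$.

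\begin{lemma}\label{arcs}
All arcs other than the following ones and their duals vanish:
\begin{align*}
m(234,v)&=k,\ q,\ e,\ 1&&\text{for }v=23_A,\ 24_B,\ 34,\ 2_A,\\
m(134_A,v)&=1+k,\ q,\ 1,\ q&&\text{for }v=13_A,\ 14_B,\ 1,\ 3,\\
m(134_B,v)&=1,\ p,\ p\tau&&\text{for }v=13_{B'},\ 14_C,\ 34,\\
m(124,v)&=p,\ p,\ q',\ q',\ 1,\ p\tau p'&&\text{for }v=12,\ 14_C,\ 14_A,\ 2_A,\ 24_B,\ 24_{B'}.
\end{align*}
Here duality fixes $k$ and $\tau$ and exchanges primed and unprimed letters. With $X=p'p-1$ and $n=\tau X\tau$ we have
\begin{equation}\label{rels}
\begin{gathered}
e\tau=qp,\qquad \tau e'=p'q',\qquad kq=q+ep',\qquad qq'=k+k^2,\\
q'e=p(\tau+n),\qquad e'q=(\tau+n)p'.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We collect vertices with the same descent set into blocks, ordered $A,B,C,B'$. Put $P=m(24,2)$, $Q=m(134,13)$, $U=m(134,14)$ and
\[
N=m(23,13)=m(14,24)=\begin{pmatrix}1&0&0&0\\0&1&0&1\\0&0&\tau&0\end{pmatrix}.
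\]
We use repeatedly that all weights are non-negative.

(1) The relation $[24]_2(13\to24)$ is $(P\,|\,0)+\binom N0=(N^T|\,0)+\binom Q0$. So the upper left $2\times2$ blocks of $P$ and $Q$ agree, and the columns $C,B'$ of $Q$ are $\binom00,\binom01$.

(2) The relation $[14]_2(23\to134)$ is $QN^T=(I_2\,|\,0)+\binom10m(234,23)$. So $Q_{BA}=Q_{BB}=0$, $Q_{AA}=1+k$, $Q_{AB}=m(234,23_B)$ and $m(234,23_C)=0$. Dually $P_{AA}=1+m(14_A,1)$, so $k$ is self-dual.

(3) By $[24]_2(13\to234)$, the row $A$ of $Q$ is $m(234,2)(I_2\,|\,0)+m(234,23)N$. So $m(234,23_B)=0$ and $m(234,2)=(1,0)$.

(4) By $[14]_2(23\to124)$ we have $m(124,24_i)=0,1,0$ for $i=A,B,C$.

(5) The relation $[13]_2(24\to134)$ is
\[
UN=m(134,34)(0,0,1,0)+m(134,3)(0,0,0,1)+\tbinom10m(234,24).
\]
Its row $B$ gives $U_{BA}=U_{BB}=m(134_B,3)=0$ and $m(134_B,34)=U_{BC}\tau$. Its row $A$ gives $m(234,24_A)=U_{AA}$, $m(234,24_B)=q$, $m(134_A,34)+m(234,24_C)=U_{AC}\tau$ and $m(134_A,3)+m(234,24_{B'})=q$.

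(6) By $[34]_3(12\to134)$ we have $U_{AC}=0$ and $U_{BC}=p$.

(7) Let $U'_{AA}$ and $U'_{BA}=0$ be the duals of $U_{AA}$ and $U_{BA}$. By $[34]_2(2\to234)$ we have $m(234,24_{B'})=kU'_{BA}=0$ and $kU'_{AA}=U_{AA}(1+k)$. Adding the dimensions of the last equation and its dual gives $U_{AA}=U'_{AA}=0$.

(8) By $[24]_2(13\to124)$ we have $m(124,14_C)=p$ and $m(124,14_i)=m(124,2_i)$ for $i=A,B$. By $[14]_2(2\to124)$ we have $m(124,1)=0$ and $m(124,24_{B'})=p\,m(12,2_B)$.

These equations and their duals determine all arcs. Now $[23]_3(14_C\to234)$, $[24]_2(3\to234)$ and $[34]_3(2_A\to234)$ are the first, third and fourth relations in \eqref{rels}. The relation $[12]_5(34\to124)$ is $(2+p\tau p')p\tau=p\tau^3+q'e$, which is the fifth. The other two are dual to the first and the fifth.
\end{proof}

\subsection{The ring $J_{CC}$}

\begin{proposition}\label{ring}
The algebra $\Lambda=J_{CC}\otimes\C$ is generated by $X$ and $\tau$. It has eight one-dimensional modules, given by $\tau\in\{\ph,-\delta\}$ and $X\in\{-1,-\tau^{-1},\tau,\tau^2\}$. Its other simple modules are four of dimension two, on which $X$ has the eigenvalues
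\[
\{\ph^2,\delta^2\},\qquad\{\ph,-\delta\},\qquad\{-1,\ph^2\},\qquad\{-1,\delta^2\}.
\]
Moreover $e'e=1+n+X\tau X$, and $Y=X^2-X-1$ satisfies
\begin{equation}\label{key}
Y\tau Y\tau=\tau Y+\tau Y\tau+X\tau Y .
\end{equation}
\end{proposition}

\begin{proof}
Put $f=e'e$. By \eqref{rels} we have $\tau f=(1+X)(\tau+n)$ and $f\tau=(\tau+n)(1+X)$. Computing $\tau f\tau$ in both ways gives $Xn=nX$, and then $f=1+n+X\tau X$. Also $ke\tau=kqp$ gives $ke=e(\tau+X\tau^{-1})$. Substituting this in $e'(k+k^2)e=e'q\,q'e=f\tau(\tau+n)$ yields
\begin{equation}\label{omega}
f\Omega=0,\qquad\text{where }\Omega=\tau^2-n+X\tau X-X^2 .
\end{equation}
Let $\Lambda'$ be the subalgebra generated by $X$ and $\tau$. The formulas above show that $\Lambda'\oplus p\Lambda'\oplus e\Lambda'$ is stable under left multiplication by all edges and arcs. Hence $\Lambda'=\Lambda$.

The elements $\sigma=X+n$ and $w=Xn$ are central. We have $X^2=\sigma X-w$ and $\tau X=(\sigma-X)(\tau-1)$. So $1,X,\tau,X\tau$ span $\Lambda$ over its centre, and simple modules have dimension at most $2$.

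On a one-dimensional module, \eqref{omega} becomes $(1+X)(1+\tau X)(X-\tau)(X-\tau^2)=0$. On a simple two-dimensional module the four spanning elements are linearly independent, and the module is determined by $(w,\sigma)$. With $\pi_1=1+2w-w\sigma$ and $\pi_2=(w+\sigma+1)(w-\sigma+2)$ one computes
\[
f\Omega=-\pi_1X\tau+(1+\sigma)\pi_1\tau+\pi_2+(1-\sigma)\pi_1 .
\]
So $\pi_1=\pi_2=0$. The four solutions give the four listed pairs of eigenvalues. Since $\Lambda$ is semisimple of dimension $24=8+4\cdot4$, all the candidates occur.

The two sides of \eqref{key} differ by $\pi_1X\tau+(\pi_1+\pi_2)\tau+\pi_2$, which vanishes on the two-dimensional modules. On the one-dimensional modules $Y=1,0,0,2\tau$ respectively, and \eqref{key} is immediate.
\end{proof}

\subsection{The category $\cF$}
Let $\cC$ be the fusion category of the class $C$.

\begin{theorem}\label{morita}
The category $\cC$ is Morita equivalent to $\cD=\cF\oplus\iota\cF=\cF\rtimes\Z/2$. The category $\cF$ is generated by Fibonacci objects $a,b,c$, its complexified Grothendieck ring is $\sH$, and its simple objects are the $T_w$. Conjugation by $\iota$ fixes $b$ and exchanges $a$ and $c$. The subcategory $\langle a,c\rangle$ is the Deligne product of $\langle a\rangle$ and $\langle c\rangle$.
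\end{theorem}

\begin{proof}
By Proposition~\ref{ring}, the eigenvalues of $p'p=1+X$ are non-negative, and the largest is $1+\ph^2$. The coefficient of $1$ is a positive combination of the characters of $\Lambda$, so $p'p$ contains $1$. Thus $p'$ and $p^*$ share a summand. All simple objects in $J_{BC}$ have dimension at least $\sqrt2$, since $18\ne24$. As $d(p')d(p)=1+\ph^2<4$, it follows that $p'=p^*$ is simple of dimension $2\cos(\pi/10)$.

Since $X$ has five eigenvalues, the fusion graph of $p$ is $A_9$ and not $D_6$. So $X$ generates a Galois conjugate of the even part of $SU(2)_8$, with simple objects $1,X,Y,zX,z$. This is the equivariantization of $\Fib\boxtimes\Fib$ under the flip, see \cite{MPS}.

The invertible object $z$ acts by $1$ where $X$ has eigenvalue $\ph^2$, $\delta^2$ or $-1$, and by $-1$ where $X$ has eigenvalue $\ph$ or $-\delta$. By Proposition~\ref{ring} it is central in $\Lambda$, and $\Lambda^+=(1+z)\Lambda$ is non-commutative of dimension $16$. In particular $z$ and $\tau$ generate $\mathrm{Vec}_{\Z/2}\boxtimes\langle\tau\rangle$.

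Let $\cD$ be the category of bimodules over the algebra $R=1+z$. It contains Fibonacci objects $a,b,c$ and an invertible object $\iota$ generating $\mathrm{Vec}_{\Z/2}$, with $\iota a=c\iota$ and $\iota b=b\iota$, such that
\[
RXR=ac(1+\iota),\qquad RYR=(a+c)(1+\iota),\qquad R\tau R=b(1+\iota).
\]
These objects generate $\cD$. The map $U\mapsto\frac12RUR$ is multiplicative on Grothendieck rings and injective on $\Lambda^+$. Hence $b$ commutes with neither $a$ nor $c$.

Let $s,t\in\{a,c\}$. By Frobenius reciprocity, $bsb$ and $sbt$ are simple, and
\begin{equation}\label{desc}
\langle b\cdot sbt,\,sbt\rangle=\langle sbs,\,btb\rangle .
\end{equation}
The image of the right hand side of \eqref{key} contains $ba$. So $bab$ equals $sbt$ or $sbt\iota$ for some $s,t$. Then the left hand side of \eqref{desc} is non-zero, so $sbs=btb$. Therefore $b\cdot sbs$ contains $sbs$, and \eqref{desc} with $t=s$ gives $sbs=bsb$. Conjugating by $\iota$ gives the other braid relation.

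Thus the complexified Grothendieck ring of $\cF=\langle a,b,c\rangle$ is a quotient of $\sH$. The $\iota$-invariants of $\sH$ have dimension $16$ and contain $ac$ and $b$. Since $\dim\Lambda^+=16$, they inject into this quotient. They contain all central idempotents of $\sH$, so the quotient is $\sH$ itself. Now Lemma~\ref{graph}(c) shows that the $T_w$ are the simple objects. In particular $\iota\notin\cF$.
\end{proof}

\begin{lemma}\label{ee}
We have $e'=e^*$, so that $Re^*eR=(1+bacb+acbac)(1+\iota)$.
\end{lemma}

\begin{proof}
The objects $n$ and $X\tau X$ are simple, since each gives a bimodule with only two summands. So $e'e$ has three simple summands, one of which is $1$. Hence one of $e$ and $e'^*$ is a simple object $U$ contained in the other, and $U^*U\subset e'e$. The number $d(U)^2$ divides $d(e'e)^2=20\ph^6$. This excludes $d(U)^2=1+\ph^4$ and $d(U)^2=1+\ph^5$, which have norms $9$ and $11$. Also $d(U)\ne1$, since $14\neq24$. So $U^*U=e'e$, and the claim follows.
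\end{proof}

From now on $n$ denotes $bacb\in\cF$, and $f=1+bacb+acbac$.

\section{Rough combinatorics of $\cF$-modules}\label{srough}

\subsection{The possible graphs}
Let $\cM$ be an $\cF$-module and let $x$ be a simple object of height $0$. Then $\cM$ is determined by the internal endomorphism algebra $A_x=\sum_w\langle T_wx,x\rangle T_w$. This object is self-dual and contains none of $a,b,c$. If $A_x$ lies in a fusion subcategory, then $\cM$ is induced from that subcategory.

Let $L(\xi)$ be the sum of $\xi^{h(v)}$ over the lower ends $v$ of the edges of one colour. It does not depend on the colour. A digon, crown, square or hexagon with lowest height $h$ contributes $\xi^h$ times $1$, $2$, $1+\xi$ or $1+\xi+\xi^2$, respectively. We have $1+\ph^2+\ph^4=4\ph^2$, and $\cF$ has Frobenius--Perron dimension $60\ph^6$. Therefore
\begin{equation}\label{dim}
d(A_x)\,L(\ph^2)=\frac{60\ph^6}{1+\ph^2}=12\sqrt5\,\ph^5 .
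\end{equation}

\begin{proposition}\label{types}
Exactly one of the following holds.
\begin{enumerate}
\item[(a)] The type is $(3,2)$ and $A_x=1$.
\item[(b)] The type is $(1,2)$ and $\cM$ is induced from a digon for $\langle a,c\rangle$.
\item[(c)] The type is $(2,1)$ and $\cM$ is induced from a crown for $\langle a,b\rangle$ or $\langle b,c\rangle$.
\item[(d)] The type is $(1,0)$ and $\cM$ is induced from a digon for $\langle a,b\rangle$ or $\langle b,c\rangle$.
\item[(e)] The type is $(1,1)$ and $A_x=f$. The vertices, listed by height, are
\[
x;\qquad ax,\ bx,\ cx,\ y;\qquad acx=by,\ \ bcx=ay,\ \ bax=cy,\ \ abx=cbx;\qquad t=abax=cbcx.
\]
\item[(f)] The type is $(0,2)$, $(0,1)$ or $(0,0)$. The objects $a$ and $c$ have the same matrix, and the graph with colours $a,b$ is a hexagon, a crown or a digon, respectively.
\end{enumerate}
In these eight types, $d(A_x)$ is a unit times $1,\sqrt5,2,4,2\sqrt5,3\sqrt5,6\sqrt5,12\sqrt5$, respectively.
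\end{proposition}

\begin{proof}
Lemma~\ref{graph} leaves only these types, and it gives (a) and (f). In the other cases we use that $L(\ph^2)$ divides $12\sqrt5$ in $\Z[\ph]$. The element $2$ is prime in this ring, so a divisor prime to $2$ has norm $1,5,9$ or $45$. Put $\lambda_l=\ph^{2l}+\ph^{-2l}$, which is $2,3,7,18,47,\dots$ for $l=0,1,2,\dots$.

\emph{Type $(1,2)$.} There are two hexagons, so $L(\ph^2)=4\ph^2(1+\ph^{2l})$. The last factor divides $3\sqrt5$ and has norm $2+\lambda_l$, so $l$ is $1$ or $2$. If $l=2$, then $d(A_x)=1+\ph^2$. This forces $A_x=1+ac$, which is (b).

If $l=1$, then $d(A_x)=1+\ph^4$. Since $x$ lies in hexagons, $A_x$ contains neither $aba$ nor $cbc$. So $A_x=1+n$, which means that $ax\ne cx$ and $abx=cbx$. The two hexagons at $x$ then have the same top vertex. Its neighbours $bax$ and $bcx$ are distinct, so it is the top of a square. Hence $bax$ is the upper end of its $c$-edge, and $abcba\subset A_x$. This is a contradiction.

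\emph{Type $(2,1)$.} Here $L(\ph^2)/2=2\ph^{2\alpha}+2\ph^{2\beta}+\ph^{2\gamma}$ has norm $9+4\lambda_{\alpha-\beta}+2\lambda_{\alpha-\gamma}+2\lambda_{\beta-\gamma}\ge25$. So the norm is $45$, which forces $\alpha=\beta=\gamma\pm2$. Then $L=2(1+\xi+\xi^2+\xi^3)$ and $d(A_x)=1+\ph^3$. So $A_x$ is $1+aba$ or $1+cbc$, which is (c).

\emph{Type $(1,0)$.} The components with colours $a,c$ are two squares. If the components with colours $a,b$ are two crowns, this forces $L=2+2\xi$. If they are a hexagon and a digon, then $L(\ph^2)=4\ph^{2\alpha}+\ph^{2\gamma}$ has norm $17+4\lambda_{\alpha-\gamma}$. So $\alpha=\gamma\pm2$ and $L=1+\xi+\xi^2+\xi^3$. The same alternative must therefore hold for $b,c$.

In the first case the two vertices $x,x'$ of height $0$ satisfy $ax'=bx=cx'$, which gives a forbidden digon. In the second case the two digons cannot both be at the top, for the same reason. So $x$ lies in one of them, say that for $a,b$, and $A_x\supset1+ab+ba+aba$. By \eqref{dim} this is an equality, which is (d).

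\emph{Type $(1,1)$.} Here $L(\ph^2)/2=2\ph^{2\alpha}+\ph^{2\gamma}$ has norm $5+2\lambda_{\alpha-\gamma}$, so $\alpha=\gamma$ and $L=1+3\xi+\xi^2$. Thus $x$ lies in two hexagons and a square, while both crowns and the digon start at height $1$. The vertices of height $1$ are $ax,bx,cx$ and one more vertex $y$. The lower vertices of the crowns must be $cx,y$ for the colours $a,b$, and $ax,y$ for the colours $b,c$. Since $ay=bcx\ne bax=cy$, the digon starts at $bx$. This determines the graph, and $A_x$ is read off from it.

The last assertion follows from \eqref{dim}.
\end{proof}

\subsection{Types $(1,1)$ and $(0,2)$}
Let $\cM,\cN$ be $\cF$-modules, $x\in\cM$ a simple object and $v\in\cN$. The module functor $\underline{\operatorname{Hom}}(x,-)\otimes v$ contains a simple module functor $Z$ with multiplicity $\langle Zx,v\rangle$. Evaluating at $x$ gives
\begin{equation}\label{gram}
A_xv=\sum_Z\langle Zx,v\rangle\,Zx .
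\end{equation}

\begin{proposition}\label{oneone}
There is exactly one module of type $(1,1)$, and it has no non-trivial autoequivalence. There is no module of type $(0,2)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{ee}, $f$ is the internal endomorphism algebra of a simple object in some $\cF$-module. Since $d(f)=2\sqrt5\ph^3$, this module $\cM$ has type $(1,1)$.

Let $\cN$ also have type $(1,1)$, and use the same names for its vertices. From the graph,
\[
fx=3x+ax+bx+cx+acx+2t,\qquad \langle f\cdot ax,bx\rangle=0 .
\]
By \eqref{gram}, exactly three simple functors $Z$ have $x\subset Zx$. Each satisfies $(a-c)b\,Zx=0$, and this forces
\[
Zx=x+\epsilon(ax+cx+t)+\epsilon'(bx+acx+t).
\]
The three values of $\epsilon$ add up to $1$, as do those of $\epsilon'$, and $\epsilon\epsilon'=0$. So exactly one $Z$ has $Zx=x$. This $Z$ and its adjoint preserve dimensions, so $Z$ is an equivalence. Every autoequivalence fixes the only vertex of height $0$, so the first two claims follow.

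Now let $\cN$ have type $(0,2)$, with lowest vertex $x'$, and write $Zx=\sum z_wT_wx'$ with $T_w\in\langle a,b\rangle$. In $\cM$ we have $(a-1)bcx=y=(b-1)acx$. Apply $Z$ and compare the coefficients of $bax'$. This gives
\[
z_b+z_{ab}+z_{ba}=2z_1+3z_a .
\]
On $\cN$ the object $f$ acts as $2+2b+ab+ba+2aba$. So \eqref{gram} gives the following sums over all $Z$:
\[
\sum z_1^2=2,\qquad \sum z_1z_a=0,\qquad \sum z_1z_b=2,\qquad \sum z_az_b=1,\qquad \sum z_b^2=4 .
\]
The two functors with $z_1\ne0$ contribute $2$ or $4$ to the last sum. Any other functor with $z_b\ne0$ has $z_a\ne0$. So there is exactly one such functor, and it has $z_b=1$. The last sum is therefore odd, a contradiction.
\end{proof}

\section{Construction of the $\cF$-modules}\label{scons}

\subsection{A presentation of $\cF$}
The braid relations show that $a,b,c$ have the same squared norm. Galois conjugation does not affect the classification, so we may assume that $\cF$ is pseudo-unitary and identify each of $\langle a\rangle,\langle b\rangle,\langle c\rangle$ with $\Fib$.

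An \emph{intertwiner} from $t$ to $s$ is a functor $T$ with an isomorphism $Tt\to sT$ which makes it a $\Fib$-module functor. Suppose that $T\in\cF$ is simple and that $sT\cong Tt$ is simple. Then $T$ and $sT$ span an invertible $\Fib$-bimodule category, so $T$ has a unique intertwiner structure. This defines $\beta_s\colon(bs)b\to s(bs)$ for $s=a,c$. Let $\chi\colon ac\to ca$ be the isomorphism coming from the Deligne product. Composing these, we obtain intertwiner structures on $n$:
\begin{align*}
J_1&\colon bacbc\to babcb\to abacb,\\
J_2&\colon bacba\xrightarrow{\chi}bcaba\to bcbab\to cbcab\xrightarrow{\chi^{-1}}cbacb .
\end{align*}

\begin{lemma}\label{pres}
An action of $\cF$ on a semisimple category is the same as three actions $a,b,c$ of $\Fib$ together with isomorphisms $\beta_a,\beta_c,\chi$ satisfying the following conditions.
\begin{enumerate}
\item[(i)] Each $\beta_s$ makes $bs$ an intertwiner and is invariant under rotation by two strands, and $\chi$ defines an action of $\Fib\boxtimes\Fib$.
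\item[(ii)] The structures $J_1$ and $J_2$ are compatible with $\chi$. That is, they make $n$ a $\Fib\boxtimes\Fib$-module functor which exchanges the two factors.
\end{enumerate}
An action of $\langle b,s\rangle$ is described in the same way by $\beta_s$ and condition {\rm(i)}.
\end{lemma}

\begin{proof}
We first check the conditions in $\cF$. Rotation by two strands multiplies $\beta_s$ by a cube root of unity, namely a third Frobenius--Schur indicator of $sb$. It lies in the $N$-th cyclotomic field, where $N$ is the Frobenius--Schur exponent of $\langle b,s\rangle$ \cite{NS}. The primes dividing $N$ are those dividing the norm of $\dim\langle b,s\rangle=4\sqrt5\ph^3$ \cite[Theorem~3.9]{BNRW}. So $3\nmid N$, and the root of unity is $1$.

The objects $n,an,cn,acn$ span an invertible $\langle a,c\rangle$-bimodule category. Hence $n$ is a module functor along an autoequivalence exchanging the factors. This autoequivalence sends $\chi$ to $\chi^{-1}$, and the module structure restricts to $J_1$ and $J_2$, both by uniqueness of intertwiner structures. This proves (ii).

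Conversely, assume (i) and (ii). Rotating an intertwiner structure by one strand inverts it, and rotating it by three strands gives the dual intertwiner. So $\beta_s^{-1}$ makes $sb$ an intertwiner. Let $\Psi(T_w)$ be the composite functor along a reduced word for $w$. Condition (ii) is the Zamolodchikov relation for the longest element. By Tits' theorem \cite{Ti}, the isomorphisms between different reduced words are therefore canonical, both in $\cF$ and among functors.

If $sw>w$, the equality $\Psi(T_{sw})=s\Psi(T_w)$ extends uniquely to a left $\langle s\rangle$-module structure on $\Psi$. Right module structures are defined in the same way. To see that the left $\langle s\rangle$-structure commutes with the right $\langle t\rangle$-structure, let $w$ be minimal in its double coset. If $sw\ne wt$, the bimodule category generated by $T_w$ is free and there is nothing to check. If $sw=wt$, then $T_w$ is a reduced product of the elementary intertwiners $bs,sb,a,c$, and the claim follows from (i).

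For each word $u$ in $a,b,c$ we thus get an isomorphism from the functor $u$ to $\Psi(u)$, and it is the same whether built from the left or from the right. These isomorphisms commute with $\beta_s$, $\chi$ and the morphisms of the three copies of $\Fib$, tensored with any words on either side. Those morphisms suffice to decompose every word into simple objects, so they generate all morphisms of $\cF$. Hence $\Psi$ is a tensor functor. The rank two case is the same argument without (ii).
\end{proof}

\subsection{Digons and crowns}
Denote lower vertices by $x$ and upper vertices by $y$, so that $d(x)=1$ and $d(y)=\ph$. Identify each edge with the regular $\Fib$-module. A word then has a basis of walks, where an $s$-step crosses an $s$-edge or pauses at its upper end. Equivalences which fix all vertices are \emph{gauge transformations}: they rescale the crossing of each edge by a scalar in one direction and by its inverse in the other.

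A natural transformation between words of equal length is a function $g$ on closed walks. Its matrix entry between two walks with the same end points is $\delta^2g\prod\sqrt{d(v)}$, the product being over the interior vertices of both walks. Rotating the transformation rotates the closed walk, see \cite{GMPPS}. We record a walk by its pattern of letters $x,y$. Put
\[
\sF=\begin{pmatrix}-\delta&r\\r&\delta\end{pmatrix},\qquad
\sB=-\delta\begin{pmatrix}\sqrt2&r\\r&-\sqrt2\end{pmatrix},\qquad
\sC=\delta\begin{pmatrix}-\delta^2&-\sqrt2r&-\sqrt2r\\-\sqrt2r&-\delta&1\\-\sqrt2r&1&-\delta\end{pmatrix}.
\]
These matrices are orthogonal involutions. A digon for $\langle a,c\rangle$ is an invertible $\Fib$-bimodule category, so it is $\Fib$ with left and right multiplication. Up to gauge, $\chi$ is then the associator. It is $\sF$ on $(yyy,yxy)$ and $1$ on the other walks.

\begin{lemma}\label{ranktwo}
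The digon and the crown are each realized by exactly one $\langle a,b\rangle$-module. Up to gauge, $\beta_a$ and its inverse are as follows.

On the digon: $1$ on $xyyx$; $\sB$ on $(xyyy,xyxy)$ and on $(yyyx,yxyx)$; $\sC$ on $(yyyy,yxyy,yyxy)$.

On the crown with $ax_i=y_i$ and $bx_i=y_{i+1}$, $i\in\Z/2$: $-1$ on $xyyx$; $1$ on $yyyy$; $\epsilon$ between $xyyy$ and $xyxy$, and between $yyyx$ and $yxyx$; and $\left(\begin{smallmatrix}\epsilon r&-\delta\\-\delta&-\epsilon r\end{smallmatrix}\right)$ on $(yxyy,yyxy)$. Here $\epsilon=(-1)^i$, where $y_i$ is the vertex repeated in $xyyy$ or $yyyx$, or the last vertex in the final case.
\end{lemma}

\begin{proof}
By invariance under rotation, $g$ takes the following values: $g_0$ on walks with no $x$; $g_{\rm op}$ on walks with two opposite $x$; and $g_l^\pm$ on the other walks with $l$ letters $x$, the sign recording the parity of their positions. On the crown, only an even number of letters $x$ can occur, and the values may also depend on an index $i$.

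Split the closed walk into two $ba$-walks $\pi,\pi'$, joined by a $b$-step and an $a$-step. Put $K(\pi,\pi')=g\sqrt{d(v)d(v')}$, where $v,v'$ are the middle vertices of $\pi,\pi'$. A $\Fib$-module functor between two edges is a sum of right multiplications by $1$ and by the Fibonacci object. So $ba$ is an intertwiner if and only if $K$ is conjugate, by an automorphism preserving the end points of walks, to a direct sum of matrices
\[
K_1=\begin{pmatrix}0&\ph^{3/2}\\\ph^{3/2}&\ph\end{pmatrix}\quad\text{and}\quad
K_2=\begin{pmatrix}0&\ph&\ph\\\ph&0&\ph\\\ph&\ph&-1\end{pmatrix}.
\]
Their rows have end points $(xx,yy)$ and $(xy,yx,yy)$, respectively.

On the digon we need $K_1\oplus K_2$. The block of $K$ on $(yyy,yxy)$ is
\[
Q=\begin{pmatrix}\ph g_0&\sqrt\ph\,g_1^+\\\sqrt\ph\,g_1^-&g_{\rm op}\end{pmatrix}.
\]
In these two columns, the rows $xyy$ and $yyx$ both equal $(\ph g_1^+,\sqrt\ph\,g_2^+)$, and the row $xyx$ equals $(\ph g_2^+,\sqrt\ph\,g_3^+)$. The corresponding columns are obtained by changing $+$ to $-$. Since the first two rows agree, $K(xyy,yyx)=\ph g_{\rm op}$ must equal $\ph$. Next, $Q$ must have eigenvalues $\ph$ and $-1$, so $g_0=-\delta^3$ and $g_1^+g_1^-=2\delta^2$. Gauge so that $g_1^\pm=-\sqrt2\delta$. The two rows, and likewise the two columns, must be eigenvectors of $Q$ for $-1$ and $\ph$. This gives $g_2^\pm=-\delta$ and $g_3^\pm=\sqrt2$. The remaining conditions are that the products of corresponding rows and columns are $\ph^2$ and $\ph^3$, and these hold.

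On the crown, each $b$-edge gives one block $K_1$ and one block $K_2$, and only diagonal conjugation is possible. The diagonal entries give $g_0=1$ and $g_{\rm op}=-1$. Let $g_{2,i}^\pm$ be the value on walks pausing twice at $y_i$. The other entries give exactly the conditions $g_{2,i}^+g_{2,i}^-=\ph$ and $g_{2,1}^\pm=-g_{2,0}^\pm$. So, up to gauge, $g_{2,i}^\pm=(-1)^i\sqrt\ph$.

In both cases the stated matrices follow.
\end{proof}

\subsection{A test for condition (ii)}
Let $T$ be a functor between two digons for $\langle a,c\rangle$, with intertwiner structures $J_1\colon Tc\to aT$ and $J_2\colon Ta\to cT$. Write $Tx=V_x\otimes x+V_y\otimes y$. Since $ax=cx=y$, the component of $J_2J_1^{-1}$ at $x$ is an automorphism of $aTx=cTx$. It consists of
\[
G^x\in GL(V_y)\qquad\text{and}\qquad G^y\in GL(V_x\oplus V_y).
\]
An intertwiner is determined by its value at $x$. So the datum $(V_x,V_y,G^x,G^y)$ determines $(T,J_1,J_2)$ up to isomorphism. Put $\zeta=e^{3\pi\sqrt{-1}/5}$, so that $\zeta+\zeta^{-1}=-\delta$ and $\zeta^2+\zeta^{-2}=-\ph$.

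\begin{lemma}\label{test}
The structures $J_1,J_2$ are compatible with $\chi$ if and only if the datum is a direct sum of the following ones:
\begin{enumerate}
\item[$S_0$:] $V_x=\C$, $V_y=0$, $G^y=1$;
\item[$S_\pm$:] $V_x=0$, $V_y=\C$, $G^x=\zeta^{\pm2}$, $G^y=\zeta^{\pm1}$;
\item[$S_1$:] $V_x=V_y=\C$, $G^x=1$, and $G^y$ is an involution with diagonal entries $-\delta^2,\delta^2$.
\end{enumerate}
In particular, suppose that $\dim V_x=2$, $\dim V_y=1$, $G^x=1$, and that $G^y$ is an involution with trace $1$ and $V_y$-entry $\delta^2$. Then the datum is $S_0\oplus S_1$.
\end{lemma}

\begin{proof}
As $\chi$ and $\chi^{-1}$ have the same matrix, the compatible triples are the bimodule endofunctors of $\Fib$. These are the objects of its Drinfeld centre. The four simple ones are the unit, the Fibonacci object with either braiding, and the product of the last two. The braiding has eigenvalues $\zeta^2$ and $\zeta$, which gives $S_\pm$. For the product, $G^x=\zeta\zeta^{-1}$ and $G^y=\sF\mathsf R^{-1}\sF\mathsf R\sF$ in the basis $(V_y,V_x)$, where $\mathsf R=\diag(\zeta,\zeta^2)$. This gives $S_1$.

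In the last statement $G^y-1$ has rank one and its $V_x$-block has non-zero trace. So a change of basis in $V_x$ splits off $S_0$.
\end{proof}

Consider now the graphs of types $(0,1)$ and $(0,0)$. By a gauge transformation we make $\chi$ and $\beta_a$ equal to the matrices above. Then $\beta_c$ is the matrix of Lemma~\ref{ranktwo} twisted by a parameter $\kappa\in\C^*$. The entry from a walk $\pi$ to a walk $\pi'$ is multiplied by $\kappa^{\nu(\pi)-\nu(\pi')}$, where $\nu$ counts upward $c$-steps minus downward $c$-steps.

The remaining gauge freedom acts trivially. So in type $(0,0)$ the parameter $\kappa$ is a complete invariant. In type $(0,1)$ only $\eta=\kappa^2$ matters, and it is a complete invariant. Indeed, exchanging the indices $0$ and $1$ changes $\epsilon$ to $-\epsilon$ in both $\beta_a$ and $\beta_c$, and this is undone by rescaling one $b$-edge by $-1$. In both types, exchanging $a$ and $c$ inverts the parameter.

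It remains to apply Lemma~\ref{test} to $n$. An $n$-walk ending at $x$ ends in $yx$, so we record only its first three letters. For an $n$-walk ending at $y$ we record the first four. In both cases $\chi$ acts on the second, third and fourth letters.

\subsection{Type $(0,1)$}

\begin{proposition}\label{zeroone}
Condition {\rm(ii)} holds in type $(0,1)$ if and only if $\eta^2-\eta+1=0$.
\end{proposition}

\begin{proof}
By the symmetry just described, it suffices to evaluate $n$ at $x_0$. The two maps $\beta$ in $J_1$, respectively $J_2$, send the walks ending at $y_0$ to the following walks ending at $x_0$:
\[
\begin{array}{c|c|c}
&J_1&J_2\\\hline
xyyy&-\eta^{-1}\,yyx&-yyx\\
xyxy&yyy&\eta^{-1}\,yyy\\
yxyy&-\eta^{-1}\,yyx&-\eta\,yyx\\
yyyx&-\eta^{-1}\,yyy&-yyy\\\hline
xyyx&\eta^{-1}\,yxy&\eta^{-1}\,yxy\\
yyyy&\eta^{-1}\,xyx&\eta\,xyx\\
yyxy&\delta\,xyy-r\,yxy&\delta\,xyy-r\eta^{-1}\,yxy\\
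yxyx&\eta^{-1}(r\,xyy+\delta\,yxy)&r\eta\,xyy+\delta\,yxy
\end{array}
\]
The upper half is the component of $n$ in the digon of $x_1$. There $V_x=0$ and $V_y$ has the basis $(yyy,yyx)$. Inserting the two maps $\chi$ gives
\[
G^y=\sF\begin{pmatrix}\eta&0\\0&\eta^2\end{pmatrix},\qquad
G^x=\sF\begin{pmatrix}\delta\eta^{-1}&-r\\-r&-\delta\eta\end{pmatrix}.
\]
Since $G^y$ is not scalar, Lemma~\ref{test} requires the datum $S_+\oplus S_-$. Then $\tr G^y=\delta(\eta^2-\eta)$ must equal $-\delta$, so $\eta^2-\eta+1=0$. Conversely, this equation gives $\eta^3=-1$, and hence $\det G^y=1$ and $G^x=(G^y)^2$. So the datum is $S_+\oplus S_-$.

The lower half is the component in the digon of $x_0$. There $V_x$ has the basis $(xyy,xyx)$ and $V_y$ has the basis $yxy$. We get $G^x=1$ and
\[
G^y=(\sF\oplus1)\begin{pmatrix}
\delta^3+\delta\eta^2&\delta r\eta&\delta r(\eta^2-\delta)\\
\delta r\eta&-\delta\eta^2&-\delta\eta\\
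\delta r(\eta-\delta\eta^{-1})&-\delta&\delta^2(\eta+\eta^{-1})
\end{pmatrix}.
\]
If $\eta^2-\eta+1=0$, this matrix is unitary, with determinant $\eta^3=-1$ and trace $3\delta^2-\delta^4=1$. So its eigenvalues are $1,1,-1$. Its last diagonal entry is $\delta^2$, so the datum is $S_0\oplus S_1$.
\end{proof}

\subsection{Type $(0,0)$}

\begin{proposition}\label{zerozero}
Condition {\rm(ii)} holds in type $(0,0)$ if and only if $\kappa^2-\kappa+1=0$.
\end{proposition}

\begin{proof}
Number the walks $yyy,yyx,yxy,xyy,xyx$ by $1,\dots,5$. The first three span $V_y$ and the last two span $V_x$. Put
\[
\sE=\kappa\diag(1,\kappa)\,\sB\diag(1,\kappa),\qquad
\sC'=\diag(1,\kappa^{-1},\kappa)\,\sC\diag(1,\kappa^{-1},\kappa),
\]
and let subscripts indicate the coordinates on which a matrix acts. The six factors of $J_2J_1^{-1}$ give
\begin{align*}
G^x&=\sF_{12}\cdot\sE^{-1}_{13}\cdot\sB_{12}\cdot\sF_{13}\cdot\sE_{12}\cdot\sB_{13},\\
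G^y&=\sF_{12}\sF_{45}\cdot\sE_{25}\sC'_{134}\cdot\sB_{12}\sB_{45}\cdot\sF_{13}\cdot\sE_{12}\sE_{45}\cdot\sB_{25}\sC_{134}.
\end{align*}
Hence $\det G^x=1$ and $\det G^y=-\kappa^{12}$. With $\sigma=\kappa+\kappa^{-1}$, multiplying out gives
\begin{equation}\label{cubic}
\tr G^x=-\delta+\delta^3(\sigma-1)(2\sigma-\delta^2)(\sigma+\sqrt5).
\end{equation}

Suppose that (ii) holds. Since $\det G^x=1$, the summands $S_+$ and $S_-$ have equal multiplicities. The dimensions of $V_x$ and $V_y$ then force the datum to be $S_0\oplus S_+\oplus S_-\oplus S_1$. So $\tr G^x=-\delta$ and $\kappa^{12}=1$. Thus $\sigma$ is an algebraic integer in $[-2,2]$, and \eqref{cubic} gives $\sigma=1$.

Conversely, let $\kappa^2=\kappa-1$. Then $G^x$ and $G^y$ are unitary, and the products are
\[
\ph^4G^x=\begin{pmatrix}
3+\delta\kappa&-r(2\ph+\ph^3\kappa)&\sqrt2r\ph(\kappa-2)\\
r(5+4\delta)(\kappa-1)&\ph^2\kappa-\ph^2-1&\sqrt2(\kappa-1)\\
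\sqrt2r(1-\kappa)&\sqrt2(\ph^2\kappa-1)&-2\ph\kappa-3-\delta
\end{pmatrix}
\]
and
{\footnotesize\setlength{\arraycolsep}{3pt}
\[
\ph^4G^y=\begin{pmatrix}
3-2\delta-\kappa&r(2-3\ph\kappa)&2\sqrt2r&\sqrt2r(4+\delta-\kappa)&\sqrt2(\ph\kappa-2)\\
-r(1+3\delta+\delta^2\kappa)&2\delta-\ph^3\kappa&\sqrt2(\sqrt5-2\ph\kappa)&2\sqrt2(\kappa-1)&\sqrt2r(\delta-\ph\kappa)\\
-\sqrt2r(\sqrt5+\kappa)&\sqrt2(\delta-\ph^2\kappa)&2\ph^2\kappa-4-\delta&-\delta(\kappa+\delta)&\delta r\\
\sqrt2r(3+\delta+\kappa)&-2\sqrt2\kappa&\delta\kappa-1&-\delta^2&r(4+3\delta-(3+\delta)\kappa)\\
-\sqrt2(\delta^2+\ph\kappa)&\sqrt2r(\ph\kappa-1)&\delta r&r(\sqrt5+(3+\delta)\kappa)&4+\delta
\end{pmatrix}.
\]}%
The last two rows of $G^y$ are conjugate to its last two columns, so $(G^y)^2$ is the identity on $V_x$. Multiplying out the remaining block gives
\[
(G^y)^2=G^x\oplus1_{V_x}.
\]
Moreover $\tr G^y=1-\delta$, and the $V_x$-block of $G^y$ has trace $\delta$.

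The eigenvalues of $G^x$ are $1,\zeta^2,\zeta^{-2}$. The eigenlines for $\zeta^{\pm2}$ are therefore stable under $G^y$, which acts on them by $\zeta^{\pm1}$ up to signs. On their complement $V_x\oplus\ker(G^x-1)$, the map $G^y$ is an involution. Since $\tr G^y=1-\delta$, both signs are positive and this involution has trace $1$. Its entry on $\ker(G^x-1)$ is $1-\delta=\delta^2$. By Lemma~\ref{test} the datum is $S_+\oplus S_-\oplus S_0\oplus S_1$, so (ii) holds.
\end{proof}

\section{The classification for the middle cell}\label{smain}

Propositions~\ref{types}, \ref{oneone}, \ref{zeroone} and~\ref{zerozero}, together with Lemma~\ref{ranktwo}, give the complete list of $\cF$-modules:
\[
\begin{array}{c|c|l|c}
\text{type}&\text{rank}&\text{description}&\text{number}\\\hline
(3,2)&24&A_x=1&1\\
(1,2)&12&A_x=1+ac&1\\
(1,1)&10&A_x=1+bacb+acbac&1\\
(2,1)&16&A_x=1+sbs,\quad s=a,c&2\\
(1,0)&8&A_x=1+sb+bs+sbs,\quad s=a,c&2\\
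(0,1)&4&\eta=e^{\pm\pi\sqrt{-1}/3}&2\\
(0,0)&2&\kappa=e^{\pm\pi\sqrt{-1}/3}&2
\end{array}
\]
With Theorem~\ref{morita}, this proves Theorem B. Twisting by $\iota$ exchanges the two modules in each of the last four rows.

\begin{theorem}\label{middle}
There are exactly ten simple transitive $2$-representations whose apex is the middle cell of $H_4$. Seven correspond to the $\cD$-modules induced from the seven rows of the table, and these are not cell $2$-representations. The other three correspond to the unique extensions to $\cD$ of the modules in the first three rows, and these are cell $2$-representations.
\end{theorem}

\begin{proof}
By Theorems~\ref{red} and~\ref{morita} we must classify $\cD$-modules. We use Clifford theory for graded fusion categories \cite{Ga}. A $\cD$-module is either induced from an $\cF$-module, unique up to twisting by $\iota$, or it restricts to an $\iota$-stable $\cF$-module. The first case gives seven modules.

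The $\iota$-stable modules are those in the first three rows. They have no non-trivial autoequivalences. For the third this is Proposition~\ref{oneone}. For the first two, an autoequivalence fixes the only vertex $x$ of height $0$, and \eqref{gram} with $v=x$ shows that only one simple functor does so. Since $H^2(\Z/2,\C^*)=0$, each of the three has at most one extension to $\cD$.

The classes $C,B,A$ give $\cC$-modules with algebras $1$, $p^*p$ and $e^*e$. The corresponding algebras in $\cD$ are $1+\iota$, $(1+ac)(1+\iota)$ and $f(1+\iota)$. They contain $\iota$, so these modules remain indecomposable over $\cF$. Thus the three extensions exist, and their dual categories have ranks $24,18,14$.

The dual category of an induced module has a faithful $\Z/2$-grading. We claim that no $\cA_\cL$ has one. Such a grading would give a non-trivial invertible object in the centre of $\cA_\cJ$ whose image in $\cA_\cL$ is the unit. Its image in $\cC$ is invertible, hence $1$ or $z$. It cannot be $1$: the category $\cC$ is generated by $X\subset X^2$ and $\tau\subset\tau^2$, so it has no non-trivial grading. If it is $z$, then $\cL$ is in class $B$ or $A$, and $pz\cong p$ or $ez\cong e$. But $z$ is contained in neither $p^*p$ nor $e^*e$. This proves the claim.

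By Theorem~\ref{red}, the cell $2$-representations are therefore among the three extensions. The ranks of their endomorphism categories show that all three occur.
\end{proof}

\section{The remaining cells}\label{ssmall}

By (F3), each remaining category $\cA_\cL$ is $\mathrm{Vec}$, or is generated by a Fibonacci object, or is $\mathrm{Vec}^\omega_{\Z/2}$. In the first two cases it has only one module. In the third it has only one module precisely when the associator $\omega$ is non-trivial. Theorem A therefore follows from Theorems~\ref{red} and~\ref{middle} and the next statement.

\begin{proposition}
For the three cells with $t^2=1$, the associator of $\cA_\cL$ is non-trivial.
\end{proposition}

\begin{proof}
Let $W'=\langle1,2,3\rangle$ and $I=\{2,3\}$, and now let $R$ denote the polynomial ring of $W$. Consider the singular Soergel bimodule $M=R^{3}\otimes_{R^{13}}R^{3}$ over $R^I$, see \cite{Wi}. In the Hecke algebra, with $[2]=\mathbf v+\mathbf v^{-1}$,
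\[
C_{232}\,C_1\,C_{232}=[2]\,\big(C_{321232}+[2]\,C_{232}\big).
\]
So, forgetting the grading, $M=G\oplus R^I\oplus R^I$ with $G$ indecomposable.

We use the pivotal structure given by the Demazure operators \cite{ESW}. The bimodule $M$ is the composite of a $1$-morphism with its adjoint. So it has a symmetric self-duality, which restricts to $G$. Its categorical dimension is
\[
\partial_3\partial_2\Big(\alpha_1\,\partial_1\big(\alpha_2(\alpha_2+\alpha_3)\big)\Big)
=-\ph\,\partial_3\partial_2\big(\alpha_1(2\alpha_2+\alpha_3+\ph\alpha_1)\big)=\ph^2(3-\ph^2)=1 .
\]
Hence $G$ has dimension $-1$. In particular $R^I$ is a summand of $G^2$. So $321232$ is the second element of the diagonal $H$-cell of $232$ in $W'$, and $G^2\cong R^I$ modulo higher cells of $W'$. An invertible object with a symmetric self-duality and dimension $-1$ generates $\mathrm{Vec}_{\Z/2}$ with the non-trivial associator.

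Let $\gamma$ be the non-trivial autoequivalence of $\mathbf C_\cL$ given by Theorem~\ref{red}. It acts on the Grothendieck group $E\oplus E'$ as a non-scalar involution commuting with $W$. So it has trace $0$ and fixes no indecomposable object.

The restriction of $\cL$ to $W'$ is a union of left cells of $W'$. By (F4), exactly one of them has $\mathbf a$-value $3$. The corresponding subquotient of $\mathbf C_\cL$ is stable under $\gamma$. It has two indecomposable objects whose descent set contains $I$. Accordingly, the modules over the algebra $\theta_{232}=R\otimes_{R^I}R$ in this subquotient form a category with two indecomposable objects. Modulo its radical, this is a semisimple module category of rank two over $\langle G\rangle$. The associator of $\langle G\rangle$ is non-trivial, so it is the regular module.

The functor $\gamma$ acts on this module and exchanges its two simple objects. We obtain a tensor equivalence from $\cA_\cL^{\mathrm{op}}$ to the dual category of the regular $\langle G\rangle$-module. That category has non-trivial associator, and hence so does $\cA_\cL$.
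\end{proof}

\end{document}
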